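\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\xrightarrow{\,\PP\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Loose cores in random hypergraphs: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Kang and Zalla determined the asymptotic degree distribution, order and size of the loose core of the binomial random hypergraph $H^r(n,p)$. We give a short, self-contained proof of their theorem, which treats the subcritical, critical and supercritical regimes at once.

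The main tool is a deterministic inequality: in a graph on $N$ nodes, at most $N$ non-backtracking walks of a given length begin by stepping down into a tree that is peeled off. Because of this inequality, we only need to examine neighbourhoods of constant radius in the random hypergraph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The $k$-core of a graph is what remains after repeatedly removing vertices of degree less than $k$. Pittel, Spencer and Wormald~\cite{PSW} found its threshold and order in the random graph for $k\ge3$, and explained their answer by a branching process heuristic. That heuristic is easy to justify for a bounded number of rounds of removal. The difficulty is to show that all later rounds together remove few vertices. Dhara, Pandey and Schulman~\cite{DPS} recently showed that, for general deletion processes, this condition is necessary and sufficient for the heuristic to be correct.

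There are several ways of dealing with the later rounds. Molloy~\cite{Molloy} uses the randomness left in the partly peeled graph, Janson and Luczak~\cite{JL} follow the whole process in the configuration model, and Riordan~\cite{Riordan} explores neighbourhoods of growing radius. For the $2$-core, Krivelevich, Lubetzky and Sudakov~\cite{KLS} and Borgs and Zhao~\cite{BZ} combine expansion with sprinkling.

Cooley, Kang and Zalla~\cite{CKZ} introduced the \emph{loose core}, a hypergraph analogue of the $2$-core which contains every loose cycle, and found its degree distribution in $H^r(n,p)$. To control the later rounds they prove that the partly peeled structure is uniform given its degrees, pass to a configuration model, and dominate the remaining deletions by a subcritical branching process. Cooley, Lee and Ravelomanana~\cite{CLR} proved a general theorem on Warning Propagation by a related strategy. It applies to factor graphs of random hypergraphs, provided that the relevant fixed point is stable.

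All of these methods use information about the random structure beyond its neighbourhoods of constant radius. In this paper we prove the theorem of~\cite{CKZ} without any such information, by replacing the analysis of the later rounds with a count of walks that is valid in every finite graph.

\subsection{Setup}\label{sec:setup}

Fix an integer $r\ge3$ and a real number $d>0$, let $d_n\to d$, and put $p\coloneqq d_n/\binom{n-1}{r-1}$. The hypergraph $H^r(n,p)$ has vertices $1,\dots,n$ and contains each $r$-set as an edge independently with probability $p$. We write $\NN=\{0,1,\dots\}$, and \emph{whp} means with probability $1-o(1)$ as $n\to\infty$.

\begin{definition}[Loose core]
The \emph{loose core} $C_H$ of an $r$-uniform hypergraph $H$ is its largest (possibly empty) subhypergraph with no isolated vertex in which every edge contains at least two vertices of degree at least two.
\end{definition}

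A \emph{loose path} of length $L$ consists of $L(r-1)+1$ distinct vertices in a row and $L$ edges, each made of $r$ consecutive vertices and each starting where the previous one ends. If instead the first and last vertices coincide, we have a \emph{loose cycle}.

Let $F(x)\coloneqq\exp(-d(1-x^{r-1}))$, and let $\rho_*$ be the largest solution in $[0,1]$ of $1-\rho=F(1-\rho)$. Put
\[
\hat\rho_*\coloneqq1-(1-\rho_*)^{r-1},\qquad\text{so that}\qquad 1-\rho_*=e^{-d\hat\rho_*}.
\]
The remaining parameters are
\begin{align*}
\eta&\coloneqq1-\frac{(r-1)\rho_*(1-\rho_*)^{r-2}}{\hat\rho_*},
&\alpha&\coloneqq\rho_*\bigl(1-d(r-1)(1-\rho_*)^{r-1}\bigr),\\
\beta&\coloneqq\frac dr\,\PP(\Bi(r,\rho_*)\ge2),
&\gamma&\coloneqq\PP(\Po(d\hat\rho_*)\ge2).
\end{align*}
If $\rho_*=0$, the value of $\eta$ plays no role and we set $\eta\coloneqq0$.

\subsection{Main results}\label{sec:results}

The following statements are Theorems 1.4--1.6 and Corollary~1.7 of~\cite{CKZ}, in the numbering of the arXiv version. Our contribution is their proof. Let $H=H^r(n,p)$, and let $\mu_j$ be the proportion of vertices of $H$ with degree $j$ in $C_H$, where vertices outside $C_H$ have degree $0$.

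\begin{theorem}\label{thm:degrees}
Let $Y\sim\Po(d\hat\rho_*)$. Let $Z=Y$ if $Y\ne1$, and given $Y=1$ let $Z\sim\mathrm{Ber}(\eta)$. There is $\eps=\eps(n)=o(1)$ such that whp
$\mu_j=\PP(Z=j)\pm\eps$ for all $j\in\NN$.
\end{theorem}

\begin{theorem}\label{thm:order}
Whp $C_H$ has $(\alpha+o(1))n$ vertices and $(\beta+o(1))n$ edges.
\end{theorem}

\begin{theorem}\label{thm:cycle}
Whp every loose cycle in $H$ has length at most $(\min\{\beta,\gamma\}+o(1))n$.
\end{theorem}

\begin{corollary}\label{cor:path}
Whp every loose path in $H$ has length at most $(\min\{\beta,\gamma\}+o(1))n$.
\end{corollary}

The three theorems follow from the central theorem of~\cite{CKZ}, which describes the degrees of both vertices and edges. We state it as Theorem~\ref{thm:main} and prove it for every $d>0$.

\subsection{Key proof techniques}

As in~\cite{CKZ}, we work with the $2$-core of the factor graph, and guess the degree of a node in it by counting the directions in which one can walk $\ell$ steps without backtracking. In a tree-like neighbourhood this is essentially the output of their algorithm \texttt{CoreConstruct}. The guess can fail only if a tree of depth at least $\ell$ is peeled off below the node. We distinguish such trees by their \emph{width} at depth $\ell$.

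\begin{itemize}
\item Width at least $M$ occurs for at most a $1/M$ fraction of the nodes, in any graph, because each node has at most one ancestor $\ell$ generations above it.
\item Width between $1$ and $M-1$ is visible within distance $\ell$. It is rare for large $\ell$, because a branching process that lives long is unlikely to be small.
\end{itemize}

Both principles are old. The first is a finite form of mass transport, familiar from the study of local limits of trees by Aldous~\cite{Aldous} and Aldous and Lyons~\cite{AL}. The second is the classical dichotomy between extinction and explosion, see~\cite[Chapter~I]{AN}. What is new here, to our knowledge, is that together they determine the core. We need no configuration model, martingale, sprinkling or giant component theorem, and neither uniqueness nor stability of a fixed point.

\subsection{Paper overview}

Section~\ref{sec:prelim} records two standard facts. In Section~\ref{sec:factor} we state Theorem~\ref{thm:main}, and in Section~\ref{sec:back} we translate it to hypergraphs. Section~\ref{sec:walks} reduces it to two lemmas, which are proved in Sections~\ref{sec:peeling} and~\ref{sec:branching}. Section~\ref{sec:concluding} discusses the scope of the method. Appendix~\ref{app:local} proves the standard description of neighbourhoods of constant radius.

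\section{Preliminaries and notation}\label{sec:prelim}

We write $x=a\pm b$ for $|x-a|\le b$, and $\pto$ for convergence in probability. For $x\in\NN$ let $\tilde x\coloneqq x$ if $x\ne1$ and $\tilde x\coloneqq0$ if $x=1$. Applying this map to Poisson and binomial variables gives the distributions $\widetilde\Po$ and $\widetilde\Bi$.

\begin{fact}[{see \cite[Chapter~I]{AN}}]\label{fact:gw}
The extinction probability of a Galton--Watson process started from one individual is the smallest fixed point in $[0,1]$ of its offspring generating function.
\end{fact}

The second fact is a form of Scheff\'e's lemma. It allows us to consider one degree $j$ at a time.

\begin{fact}\label{fact:scheffe}
Let $x=x(n)$ be a possibly random probability vector on a countable set, and let $\pi$ be a fixed one. If $x_j\pto\pi_j$ for each $j$, then whp $\sum_j|x_j-\pi_j|\le\eps$ for some $\eps=\eps(n)=o(1)$.
\end{fact}

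\begin{proof}
The sum equals $2\sum_j\max\{\pi_j-x_j,0\}$, whose expectation tends to $0$ by dominated convergence. Now apply Markov's inequality.
\end{proof}

\section{Factor graphs}\label{sec:factor}

The \emph{factor graph} of a hypergraph $H$ is its bipartite incidence graph. It has a \emph{variable node} for each vertex $v$ and a \emph{factor node} for each edge $e$, and these are adjacent when $v\in e$. We write $G^r(n,p)$ for the factor graph of $H^r(n,p)$, and $m$ for its number of factor nodes.

\begin{definition}[Reduced core]
The \emph{reduced core} $R$ of a finite graph is its largest spanning subgraph with no node of degree one. Thus $R$ is the $2$-core with all other nodes kept as isolated nodes. The degree of $w$ in $R$ is denoted by $d_R(w)$.
\end{definition}

The following correspondence was observed in~\cite{CKZ}.

\begin{proposition}\label{prop:translate}
Let $R$ be the reduced core of the factor graph of $H$. An incidence $v\in e$ is an edge of $R$ if and only if $e$ is an edge of $C_H$ and $v$ has degree at least two in $C_H$.
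\end{proposition}

\begin{proof}
The incidences described form a graph with no node of degree one, so they lie in $R$. Conversely, let $H'$ consist of the edges of $H$ that are not isolated in $R$, and the vertices they cover. A vertex that is not isolated in $R$ has degree at least two in $H'$, and each edge of $H'$ contains at least two such vertices. Hence $H'\subseteq C_H$, and every edge of $R$ is of the form described.
\end{proof}

We can now state the main theorem.

\begin{theorem}[{\cite[Theorem~3.9]{CKZ}}]\label{thm:main}
Let $r,d,p,\rho_*,\hat\rho_*$ be as in Section~\ref{sec:setup}. Let $\xi_j$ and $\hat\xi_j$ be the proportions of variable nodes and of factor nodes of $G^r(n,p)$ with degree $j$ in the reduced core. There is $\eps=\eps(n)=o(1)$ such that whp, for all $j\in\NN$,
\[
\xi_j=\PP\bigl(\widetilde\Po(d\hat\rho_*)=j\bigr)\pm\eps
\qquad\text{and}\qquad
\hat\xi_j=\PP\bigl(\widetilde\Bi(r,\rho_*)=j\bigr)\pm\eps.
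\]
\end{theorem}

Let $T$ be the random tree whose root is a variable node, in which each variable node independently has $\Po(d)$ factor children and each factor node has $r-1$ variable children. Let $\hat T$ consist of a factor root joined to the roots of $r$ independent copies of $T$. Call a property of a node $w$ \emph{local} if, for some constant $\ell$, it depends only on the isomorphism type of the ball of radius $\ell$ rooted at $w$. The next proposition is all that we need to know about $G^r(n,p)$. It is standard (see e.g.~\cite{Skubch}), and we prove it in Appendix~\ref{app:local}.

\begin{proposition}\label{prop:local}
We have $m/n\pto d/r$. The proportion of variable nodes of $G^r(n,p)$ with a given local property converges in probability to the probability that the root of $T$ has it. The same holds for factor nodes and $\hat T$.
\end{proposition}

\section{From factor graphs to hypergraphs: Proofs of Theorems~\ref{thm:degrees}--\ref{thm:cycle}}\label{sec:back}

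These deductions from Theorem~\ref{thm:main} follow those in~\cite{CKZ}.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
By Proposition~\ref{prop:translate} we have $\mu_j=\xi_j$ for $j\ge2$ and $\mu_0+\mu_1=\xi_0$. Moreover, an edge of $C_H$ with degree $i$ in $R$ contains exactly $r-i$ vertices of degree one in $C_H$. Since
$(r-i)\PP(\Bi(r,\rho_*)=i)=r(1-\rho_*)\PP(\Bi(r-1,\rho_*)=i)$, we obtain
\[
\mu_1=\frac mn\sum_{i=2}^r(r-i)\hat\xi_i
\pto d(1-\rho_*)\,\PP(\Bi(r-1,\rho_*)\ge2)
=de^{-d\hat\rho_*}\eta\hat\rho_*=\PP(Z=1).
\]
Thus $\mu_j\pto\PP(Z=j)$ for every $j$, and Fact~\ref{fact:scheffe} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The loose core has $(1-\mu_0)n$ vertices and $(1-\hat\xi_0)m$ edges. We have
\[
1-\mu_0\pto1-e^{-d\hat\rho_*}-(1-\eta)d\hat\rho_*e^{-d\hat\rho_*}=\alpha
\qquad\text{and}\qquad
(1-\hat\xi_0)\frac mn\pto\beta.\qedhere
\]
\end{proof}

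\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
A loose cycle of length $L$ gives a cycle in the factor graph with $L$ nodes of each type. This cycle lies in $R$, so $L/n\le\min\{(1-\hat\xi_0)m/n,\,1-\xi_0\}$, and the right-hand side converges in probability to $\min\{\beta,\gamma\}$.
\end{proof}

\section{Non-backtracking walks}\label{sec:walks}

A walk $w_0w_1\dots w_\ell$ is \emph{non-backtracking} if $w_{i+1}\ne w_{i-1}$ for $0<i<\ell$. Its length is $\ell$.

\begin{definition}
Let $\ell,M\ge1$ be integers. For adjacent nodes $w,u$ of a graph, let $z_\ell(w,u)$ be the number of non-backtracking walks of length $\ell$ with $w_0=w$ and $w_1=u$. Let $b_\ell(w)$ be the number of neighbours $u$ of $w$ with $z_\ell(w,u)>0$. Call $w$ \emph{$(\ell,M)$-thin} if $0<z_\ell(w,u)<M$ for some neighbour $u$.
\end{definition}

Both $b_\ell(w)$ and thinness are determined by the ball of radius $\ell$ around $w$. Our first lemma says that $\tilde b_\ell(w)$ is the degree in the reduced core for nearly all nodes that are not thin.

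\begin{lemma}\label{lem:count}
Let $G$ be any graph on $N$ nodes, with reduced core $R$, and let $\ell,M\ge1$. Among the nodes $w$ that are not $(\ell,M)$-thin, at most $N/M$ satisfy $d_R(w)\ne\tilde b_\ell(w)$.
\end{lemma}

The second says that thin nodes are rare and that $\tilde b_\ell$ has the desired distribution.

\begin{lemma}\label{lem:branch}
For all constants $j\in\NN$, $M\ge1$ and $\delta>0$ there is a constant $\ell\ge1$ such that whp the following hold in $G^r(n,p)$.
\begin{enumerate}[(i)]
\item Among the nodes of either type, the proportion that are $(\ell,M)$-thin is at most $\delta$.
\item The proportion of nodes $w$ with $\tilde b_\ell(w)=j$ is $\PP(\widetilde\Po(d\hat\rho_*)=j)\pm\delta$ among variable nodes, and $\PP(\widetilde\Bi(r,\rho_*)=j)\pm\delta$ among factor nodes.
\end{enumerate}
\end{lemma}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
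Fix $j\in\NN$ and $\delta>0$. Since $m/n\pto d/r>0$, there is a constant $M$ such that whp $(n+m)/M\le\delta\min\{n,m\}$. Take $\ell$ from Lemma~\ref{lem:branch}. By Lemmas~\ref{lem:count} and~\ref{lem:branch}(i), whp $d_R(w)=\tilde b_\ell(w)$ for all but a proportion of at most $2\delta$ of the nodes of each type. By Lemma~\ref{lem:branch}(ii), whp $\xi_j$ and $\hat\xi_j$ are therefore within $3\delta$ of their claimed limits. As $\delta$ was arbitrary, they converge in probability, and Fact~\ref{fact:scheffe} completes the proof.
\end{proof}

The bound for paths, obtained in~\cite{CKZ} by sprinkling, also follows directly.

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Fix $\delta>0$ and take $\ell$ from Lemma~\ref{lem:branch} with $j=0$ and $M=1$. A loose path of length $L$ gives a path in the factor graph with at least $L$ nodes of each type. All its nodes $w$, except possibly the first $\ell$ and the last $\ell$, have $b_\ell(w)\ge2$. Hence whp every such $L$ satisfies
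$L-2\ell\le\min\{(r\beta/d+\delta)m,\,(\gamma+\delta)n\}$.
Now use $m/n\pto d/r$ and let $\delta\to0$.
\end{proof}

\section{Peeling: Proof of Lemma~\ref{lem:count}}\label{sec:peeling}

Starting from $G$, as long as some node $u$ has degree one, delete its edge $uw$. Call $w$ the \emph{parent} of $u$, and $u$ a \emph{child} of $w$. No edge of $R$ is ever deleted, since the first such edge would have an end of degree one in $R$. The final graph has no node of degree one, so it equals $R$.

A node becomes isolated when it receives a parent, all its other edges having been deleted earlier. Therefore:
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} every node has at most one parent;
\item\label{P2} if a node has a parent, then all its other neighbours in $G$ are its children.
\end{enumerate}
Consider a non-backtracking walk of length $\ell$ in $G$ whose first step goes from a parent to a child. By~\ref{P2}, so does every later step. By~\ref{P1}, the walk is then determined by its last node. Hence
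\begin{equation}\label{eq:key}
\sum_w\ \sum_{u\text{ child of }w}z_\ell(w,u)\le N.
\end{equation}
In particular, at most $N/M$ nodes $w$ have a child $u$ with $z_\ell(w,u)\ge M$.

Let $w$ be any other node, and suppose that it is not $(\ell,M)$-thin. Then $z_\ell(w,u)=0$ for every child $u$ of $w$. If $w$ has a parent, then~\ref{P2} gives $b_\ell(w)\le1$, so $\tilde b_\ell(w)=0=d_R(w)$. If $w$ has no parent, then its neighbours other than its children are exactly its neighbours in $R$. Each of them contributes to $b_\ell(w)$, because a non-backtracking walk in $R$ can always be continued. So $b_\ell(w)=d_R(w)\ne1$, and again $\tilde b_\ell(w)=d_R(w)$.\qed

\section{Branching processes: Proof of Lemma~\ref{lem:branch}}\label{sec:branching}

Consider either $T$ or $\hat T$, with root $o$. A \emph{branch} consists of a neighbour $u$ of $o$ and all its descendants, so $z_\ell(o,u)$ is the number of nodes of that branch at depth $\ell$. Let $b_\infty$ be the number of infinite branches. Since all degrees are finite, $b_\ell(o)$ decreases to $b_\infty$ and eventually equals it. Thus
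\begin{equation}\label{eq:limit}
q_\ell\coloneqq\PP\bigl(b_\ell(o)\ne b_\infty\bigr)\to0\qquad\text{as }\ell\to\infty.
\end{equation}

The variable nodes of $T$ form a Galton--Watson process with offspring generating function $F$. By Fact~\ref{fact:gw}, $T$ is infinite with probability $\rho_*$. Hence the branches of $\hat T$ are independently infinite with probability $\rho_*$, and those of $T$ with probability $1-(1-\rho_*)^{r-1}=\hat\rho_*$. It follows that
\begin{equation}\label{eq:law}
b_\infty\sim\Po(d\hat\rho_*)\ \text{ in }T,
\qquad
b_\infty\sim\Bi(r,\rho_*)\ \text{ in }\hat T.
\end{equation}

Now reveal the tree down to depth $\ell$, and suppose that $o$ is $(\ell,M)$-thin. Choose a branch with between $1$ and $M-1$ nodes at depth $\ell$. These nodes, or their children if they are factor nodes, form a set of fewer than $rM$ variable nodes whose offspring is still unrevealed. With conditional probability at least $e^{-drM}$ they are all childless. In that case the branch is finite but contributes to $b_\ell(o)$, so $b_\ell(o)>b_\infty$. Therefore
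\[
\PP\bigl(o\text{ is $(\ell,M)$-thin}\bigr)\le e^{drM}q_\ell.
\]

By~\eqref{eq:limit} we may choose $\ell$ with $e^{drM}q_\ell\le\delta/2$ in both trees. Then the root is thin with probability at most $\delta/2$, and $\PP(\tilde b_\ell(o)=j)=\PP(\tilde b_\infty=j)\pm\delta/2$. Both parts of the lemma now follow from~\eqref{eq:law} and Proposition~\ref{prop:local}.\qed

\section{Concluding remarks}\label{sec:concluding}

\subsection{Other graphs}

Lemma~\ref{lem:count} makes no assumption on the graph. Suppose that a sequence of graphs converges, in the sense of Proposition~\ref{prop:local}, to a random locally finite rooted tree. Suppose also that for each $M$ the probability that the root is $(\ell,M)$-thin tends to $0$ as $\ell\to\infty$. Then the same argument shows that the degree distribution of the reduced core converges to the law of $\tilde b_\infty$. Some condition of this kind is needed, since a long path and a long cycle have the same local limit. Unlike~\cite{BZ,KLS}, the argument requires no expansion, and it says nothing about the components of the core.

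\subsection{Higher cores}

Inequality~\eqref{eq:key} rests on each node having at most one parent. When peeling towards the $k$-core with $k\ge3$, a node can have up to $k-1$ parents. Our proof therefore does not replace those of~\cite{CLR,JL,Molloy,Riordan} in that setting.

\appendix

\section{Proof of Proposition~\ref{prop:local}}\label{app:local}

Fix a local property of radius $\ell$, and a constant number $s$ of distinct vertices, called roots. We explore $G^r(n,p)$ breadth-first from the roots. There is one step for each variable node $x$ at depth at most $\ell$, in which we reveal all unrevealed $r$-sets containing $x$. A vertex is \emph{seen} if it is a root or lies in an edge found in an earlier step. The step at $x$ is \emph{clean} if the edges it finds contain no seen vertex other than $x$, and meet each other only in $x$. If all steps are clean, the exploration produces $s$ disjoint trees which contain the balls of radius $\ell$ around the roots.

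Condition on any history in which a bounded number of vertices have been seen. All but $O(n^{r-2})$ of the $r$-sets containing $x$ avoid the other seen vertices, and in particular are unrevealed. So the number of edges found at $x$ has distribution
\[
\Bi\left(\tbinom{n-1}{r-1}-O(n^{r-2}),\,p\right),
\]
which tends to $\Po(d)$. By a union bound, the step fails to be clean with probability $O(n^{r-2}p+n^{2r-3}p^2)=O(1/n)$. Both estimates are uniform over such histories.

Now fix a sequence $(k_1,\dots,k_t)$ of offspring numbers that can arise when $s$ independent copies of $T$ are explored in the same way. Multiplying over its $t$ steps, the probability that our exploration is clean and produces this sequence tends to $\prod_i\PP(\Po(d)=k_i)$. This is the probability of the same sequence for the trees, so these limits sum to $1$. By Fact~\ref{fact:scheffe}, the outcome of the exploration converges in total variation to that for $s$ independent copies of $T$.

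Let $X$ count the variable nodes with the property, and let $\pi$ be its probability at the root of $T$. The cases $s=1,2$ give
\[
\EE X=(\pi+o(1))n\qquad\text{and}\qquad\EE[X(X-1)]=(\pi^2+o(1))n^2,
\]
so $X/n\pto\pi$ by Chebyshev's inequality.

Define $\hat X$ and $\hat\pi$ in the same way for factor nodes and $\hat T$. Condition on one given $r$-set, or two given disjoint $r$-sets, being edges. Explore from their $r$ or $2r$ vertices, treating the given sets as already revealed. The estimates above are unchanged, and adding the given factor nodes turns the limiting trees into one copy, or two independent copies, of $\hat T$. We have $\binom nrp=d_nn/r$, and the expected number of intersecting pairs of distinct edges is $O(n^{2r-1}p^2)=O(n)$. Hence
\[
\EE\hat X=(\hat\pi+o(1))\frac{dn}r\qquad\text{and}\qquad
\EE[\hat X(\hat X-1)]=(\hat\pi^2+o(1))\Bigl(\frac{dn}r\Bigr)^2,
\]
and so $\hat X/n\pto\hat\pi d/r$. The property that always holds gives $m/n\pto d/r$, and therefore $\hat X/m\pto\hat\pi$.\qed

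\end{document}
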